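# Tilting-discreteness of blocks of Ariki–Koike algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symmetric algebra is tilting-discrete exactly when every algebra derived equivalent to it is Schurian-finite. We classify the tilting-discrete blocks of Ariki–Koike algebras in every level, every characteristic and every quantum characteristic $e\ge3$. The property can be tested on the Weyl group orbit of the block, and the answer does not depend on the characteristic. We also determine the poset of all tilting complexes of each such block. Unless the block has a single simple module, this poset is either that of a Brauer line algebra or a braid group.

## 1. Introduction

We work over an algebraically closed field $\mathbb F$. A finite-dimensional algebra $A$ is *Schurian-finite* if only finitely many of its modules have endomorphism ring $\mathbb F$. This is equivalent to $\tau$-tilting finiteness [DIJ19]. When $A$ is symmetric, it means that there are finitely many basic two-term tilting complexes. One calls $A$ *tilting-discrete* if there are finitely many basic tilting complexes in each bounded range of degrees. By [AM17], this holds if and only if every algebra derived equivalent to $A$ is Schurian-finite.

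Ariki, Lyle and Speyer [ALS23] showed that for $e\ge3$ a block of a type A Hecke algebra is Schurian-finite precisely in defects $0$ and $1$. Ariki, Lyle, Speyer and Wang [ALSW25] decided the question for most blocks in type B, and found Schurian-finite blocks of wild representation type. Their results for $e=3$ also show that the property is not constant on derived equivalence classes. The block $R^{\Lambda_0+\Lambda_1}(\delta)$ is Schurian-finite and $R^{\Lambda_0+\Lambda_1}(\delta+\alpha_1+\alpha_2)$ is not, although the two are derived equivalent by [CR08].

Here we decide, in all levels, when an entire derived equivalence class is Schurian-finite. Let $q\in\mathbb F^\times$ have order $e\in\{3,4,\dots,\infty\}$. The blocks of the Ariki–Koike algebras with parameters $q^{s_1},\dots,q^{s_\ell}$ are the cyclotomic quiver Hecke algebras
$$B^\Lambda_\mu=R^\Lambda(\beta),\qquad \Lambda=\Lambda_{s_1}+\dots+\Lambda_{s_\ell},\qquad \mu=\Lambda-\beta,$$
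where $\mu$ is a weight of $V(\Lambda)$. Write $\beta=\sum\beta_i\alpha_i$. Blocks in one orbit of the Weyl group $W$ are derived equivalent, so we may take $\mu$ dominant.

If the support of $\beta$ is not the whole Dynkin diagram, each of its connected components $J$ is a path. Let $\Lambda_J$ be the restriction of $\Lambda$ to $J$. We say that $J$ has type (o), (a) or (b) if its vertices can be numbered $1,\dots,m$, in one of the two directions, so that:

- **(o)** $\Lambda_J=a\Lambda_1$;
- **(a)** $m\ge2$, $\Lambda_J=a\Lambda_1+b\Lambda_m$, and $\min\{a,b,\beta_1,\dots,\beta_m\}=1$;
- **(b)** $m\ge3$, $\Lambda_J=a\Lambda_1+b\Lambda_2$, and $\min\{b,\beta_1\}=1$.

**Theorem 1.1.** *Let $e\ge3$ and let $B=B^\Lambda_\mu$ be a block with $\mu$ dominant. In any characteristic, the following are equivalent.*

1. *$B$ is tilting-discrete.*
2. *$B^\Lambda_{w\mu}$ is Schurian-finite for every $w\in W$.*
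3. *One of the following holds.*
   - **(I)** *$\Lambda=\ell\Lambda_s$ for some $s$, and $\beta=\delta$.*
   - **(II)** *The support of $\beta$ is not the whole diagram, and its components have type (o), except that one of them may have type (a) or (b).*

Let $\operatorname{tilt}B$ denote the poset of basic tilting complexes.

**Theorem 1.2.** *Let $B$ be a tilting-discrete block as above, with $d\ge2$ simple modules.*

1. *In case (I), or if there is a component of type (a), $\operatorname{tilt}B$ is isomorphic to the tilting poset of the Brauer line algebra with $d$ edges. Every algebra derived equivalent to $B$ has $\binom{2d}{d}$ basic support $\tau$-tilting modules.*
2. *If there is a component of type (b), mutation defines a simply transitive action of the braid group on $d+1$ strands on $\operatorname{tilt}B$. Every algebra derived equivalent to $B$ has $(d+1)!$ basic support $\tau$-tilting modules.*

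Both families contain blocks with arbitrarily large defect and arbitrarily many simple modules. By [PSZ18], the space of Bridgeland stability conditions of each of these blocks is contractible. In two important cases the classification takes a simple form.

**Corollary 1.3.** *Let $e\ge3$.*

1. *If $q^{s_1},\dots,q^{s_\ell}$ are distinct, a block is tilting-discrete if and only if its defect is at most $1$.*
2. *A block of an integral type B Hecke algebra is tilting-discrete if and only if either its defect is at most $1$, or its defect is $2$ and the two parameters are equal.*

These results are proved in §5.4, which also treats non-integral parameters.

**Remark.** For a block outside the list, we prove that some block in its orbit is Schurian-infinite, but we do not determine which ones are. The individual blocks of defects $3$ and $4$ left open in [ALSW25] are therefore not decided here. We also do not treat $e=2$. Tilting-discreteness was previously established for representation-finite symmetric algebras [Aih13], certain Brauer graph algebras [AAC18], preprojective algebras of Dynkin type [AM17] and contraction algebras [Aug20]. See also [Eis22, Aih25].

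The negative results of [ALS23, ALSW25] come mainly from submatrices of graded decomposition matrices. We instead deform the parameters to reduce the level, and restrict to subdiagrams to reduce the rank. For core blocks, these operations delete rows and columns of $0$–$1$ matrices, and the classification becomes a problem about excluded submatrices. For the positive results, we interpret Chuang–Rouquier equivalences as mutations, and we compare algebras by lifting them to a common order, following Eisele [Eis22] and Gnedin [Gne22].

Section 2 collects background and Section 3 proves the reduction results. Section 4 proves the implication (2)$\Rightarrow$(3) of Theorem 1.1. Section 5 determines the tilting theory of the blocks in the list.

## 2. Ariki–Koike algebras and tilting theory

### 2.1. Blocks

Let $R(\beta)$ be the quiver Hecke algebra of type $\mathsf A^{(1)}_{e-1}$ or $\mathsf A_\infty$, with generators $e(\mathbf i),x_r,\psi_r$ and with $Q_{i,i+1}(u,v)=u-v$. Its cyclotomic quotients $R^\Lambda(\beta)$ are the blocks described above [LM07, BK09a]. A block with $e=\infty$ also occurs for large finite $e$. We call $B^\Lambda_\mu$ a *core block* if $\mu+\delta$ is not a weight, or if $e=\infty$. For dominant $\mu$, this means that the support of $\beta$ is not the whole diagram.

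We use the following standard facts [BK09b, KK12, KhL09, LV11].

- Each block is indecomposable, symmetric and cellular. In particular, it has a duality fixing its simple modules, and its Specht modules span its Grothendieck group over $\mathbb Z$.
- The exact biadjoint functors $E_i,F_i$ categorify $V(\Lambda)$, and their commutation relations hold as isomorphisms of functors.
- The simple modules form the crystal of $V(\Lambda)$.
- The characters of the simple $R(\beta)$-modules are linearly independent. The character of an induction product $M\circ N$ is the shuffle product of the characters.

Put $\varepsilon_i(N)=\max\{r\mid E_i^rN\ne0\}$. If $L$ is simple and $r=\varepsilon_i(L)$, then $E_i^{(r)}L$ is simple, and together with $r$ it determines $L$. Counting $i$-strings in the crystal gives
$$\#\{\text{simple }B^\Lambda_\mu\text{-modules }L\mid\varepsilon_i(L)\ge r\}=\min\{\dim V(\Lambda)_\mu,\ \dim V(\Lambda)_{\mu+r\alpha_i}\}.\tag{2.1}$$

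**Theorem 2.1** ([CR08, §6], [CR17, §5 and Proposition 8.4]; see also [HLLY23]). *There is an equivalence $D^b(B^\Lambda_{s_i\mu})\to D^b(B^\Lambda_\mu)$ that induces, up to an overall sign, the standard lift of $s_i$ to $V(\Lambda)$.*

*Suppose that $\varepsilon_i$ takes exactly two values $k-1,k$ on the simple $B^\Lambda_\mu$-modules. Let $P$ be the sum of the projective covers $P_L$ with $\varepsilon_i(L)=k$. Then the equivalence may be chosen to send the basic progenerator to*
$$P[1]\ \oplus\bigoplus_{\varepsilon_i(L)=k-1}\operatorname{cone}(P'_L\to P_L),$$
*where $P'_L\to P_L$ is a minimal right $\operatorname{add}P$-approximation. The dual statement, with left approximations, also holds.*

The second paragraph is the two-step case of the fact that the Rickard complex is a perverse equivalence for the filtration by $\varepsilon_i$.

### 2.2. Core blocks and $0$–$1$ matrices

Consider the diagram $\mathsf A_{n-1}$ and $\Lambda=\sum_{r=1}^\ell\Lambda_{k_r}$, where $0<k_r<n$. Then
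$$V(\Lambda)\subseteq\textstyle\bigotimes_r\bigwedge^{k_r}\mathbb Q^n.$$
Write a weight as $\mu=(c_1,\dots,c_n)$. The standard basis of the $\mu$-weight space of the tensor product is indexed by the $0$–$1$ matrices with row sums $k_r$ and column sums $c_x$. We call this set of matrices the *class* of the block, and regard rows as subsets of $[n]=\{1,\dots,n\}$. The Weyl group permutes the columns. Reversing the diagram complements the rows and reverses the columns.

The same matrices $M$ index the Specht modules $S^M$. The categorification theorem identifies the class of a projective module $P$ with $\sum_M\dim\operatorname{Hom}(P,S^M)\,M\in V(\Lambda)$. By the branching rule, $[E_iS^M]$ is the sum of the Specht classes obtained by moving a $1$ from column $i+1$ to an empty position in column $i$ of the same row. Thus $\varepsilon_i(S^M)$ is the number of rows containing $i+1$ but not $i$.

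If $c_1\ge\dots\ge c_n$, then
$$\beta_i=\textstyle\sum_r\min\{k_r,i\}-(c_1+\dots+c_i).\tag{2.2}$$
Hence all $\beta_i$ are positive if and only if no non-empty proper subset of $[n]$ is comparable, under inclusion, with every row. This condition does not depend on the matrix chosen in the class. When it holds, we call the class *connected*.

### 2.3. Review of tilting theory

Let $\operatorname{silt}A$ be the set of basic silting complexes, with $T\ge T'$ if $\operatorname{Hom}(T,T'[i])=0$ for all $i>0$. The algebra is *silting-discrete* if all intervals in this poset are finite. For symmetric algebras, silting and tilting complexes coincide.

**(T1)** The interval $[T[1],T]$ is isomorphic to the poset of support $\tau$-tilting $\operatorname{End}(T)$-modules. Its Hasse graph is regular, of valency the number of simple modules. If this graph has a finite connected component, that component is the whole graph. Two-term presilting complexes are determined by their classes in $K_0$ [AIR14, IJY14].

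**(T2)** $A$ is silting-discrete if and only if $[T[1],T]$ is finite for every $T$ obtained from $A$ by iterated irreducible left mutation. In that case, any $T\ge T'$ are joined by a sequence of irreducible left mutations [AM17, Aih13]. Representation-finite symmetric algebras are silting-discrete [Aih13].

**(T3)** Let $(C,\mathfrak m)$ be a complete local commutative noetherian ring, and let $A$ be a $C$-algebra that is free of finite rank. Then reduction gives a poset isomorphism $\operatorname{silt}A\cong\operatorname{silt}(A/\mathfrak mA)$ [Gne22].

A class $\theta\in K_0(\operatorname{proj}A)$ is an additive function on modules. A non-zero module $N$ is *$\theta$-stable* if $\theta(N)=0$ and $\theta$ is negative on its non-zero proper submodules. Let $\mathcal T_\theta$ be the torsion class of modules all of whose quotients have $\theta\ge0$.

**(T4)** If $\theta=[U]$ for a two-term presilting complex $U$, then $\mathcal T_\theta=\{N\mid\operatorname{Hom}(U,N[1])=0\}$, and there are finitely many $\theta$-stable modules. Every functorially finite torsion class has this form [BST19, Yur18]. If $A$ is Schurian-finite, every $\theta$ is the class of such a $U$ [DIJ19].

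## 3. Reduction results

### 3.1. Squares

We say that an algebra *contains a square* if it has pairwise non-isomorphic simple modules $L_1,\dots,L_4$ with $\operatorname{Ext}^1(L_i,L_j)\ne0$ whenever $i\le2<j$. The path algebra of the four-cycle with alternating orientation then gives infinitely many Schurian modules of length four, with head $L_1\oplus L_2$ and socle $L_3\oplus L_4$. They are $\theta$-stable whenever
$$\theta(L_1),\theta(L_2)>0>\theta(L_3),\theta(L_4)\qquad\text{and}\qquad\textstyle\sum_i\theta(L_i)=0.\tag{3.1}$$

A block with at least two simple modules has two distinct simple modules that extend each other in both directions. So the tensor product of two such blocks contains a square.

Suppose that $\beta$ is multiplicity-free. A word of content $\beta$ gives an acyclic orientation of the support of $\beta$, by directing each edge from the earlier letter to the later one.

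**Lemma 3.1.** *Let $\beta$ be multiplicity-free. Suppose that all but two edges of its support can be oriented so that each of the four completions is acyclic and has all its sources in the support of $\Lambda$. Then $R^\Lambda(\beta)$ contains a square. In particular, this holds in type $\mathsf A_3$ for $\beta=\alpha_1+\alpha_2+\alpha_3$ and any $\Lambda$ of full support.*

*Proof.* For each completion $\omega$, take a vector space $L_\omega$ whose basis is the set of words giving $\omega$. Let every $x_r$ act as zero. Let $\psi_r$ swap two consecutive letters if they are not joined in the diagram, and act as zero otherwise. These swaps connect all the words, so $L_\omega$ is simple. The condition on sources makes it an $R^\Lambda(\beta)$-module.

If $\omega$ and $\omega'$ differ on one edge, modify $L_\omega\oplus L_{\omega'}$ by also allowing the swap along that edge, from $\omega$ to $\omega'$ only. The relations still hold. Indeed, the two sides of a braid or commutation relation swap the same pairs of letters, and any product involving two swaps of joined letters is zero. Since both orientations are acyclic, the ends of the edge are consecutive in some word for $\omega$. Hence the extension does not split. ∎

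### 3.2. Splitting the highest weight

If $\operatorname{char}\mathbb F=0$, let $\mathcal O=\mathbb F[[t]]$. If $\operatorname{char}\mathbb F=p>0$, let $\mathcal O$ be the ring of Witt vectors of $\mathbb F$ and let $t=p$. Let $\mathbb K$ be an algebraic closure of the fraction field of $\mathcal O$. It has characteristic zero.

The next result uses a separation of parameters of the kind found in [DM02]. Such a deformation may increase the number of simple modules, so we must keep track of which functions $\theta$ come from the special fibre.

**Proposition 3.2.** *Let $\Lambda=\Lambda'+\Lambda''$ and $\mu=\mu'+\mu''$, where $\mu'$ and $\mu''$ are weights of $V(\Lambda')$ and $V(\Lambda'')$. We allow $\Lambda''=0$. Put $B'=B^{\Lambda'}_{\mu'}$ and $B''=B^{\Lambda''}_{\mu''}$, both over $\mathbb K$. If $B^\Lambda_\mu$ is Schurian-finite over $\mathbb F$, then*

1. *$B'$ is Schurian-finite;*
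2. *at least one of $B'$ and $B''$ has only one simple module.*

*Proof.* Let $\mathbf B$ be the quotient of $R(\beta)$ over $\mathcal O$ by the relations
$$x_1^{\langle h_{i_1},\Lambda'\rangle}(x_1-t)^{\langle h_{i_1},\Lambda''\rangle}e(\mathbf i)=0.$$
It is a finitely generated $\mathcal O$-module [KK12, §4], and $\mathbf B/t\mathbf B=B^\Lambda_\mu$.

A two-term presilting complex over $B^\Lambda_\mu$ lifts to a two-term complex $U$ of projective $\mathbf B$-modules. The module $\operatorname{Hom}(U,U[1])$ is a cokernel compatible with base change, so it vanishes by Nakayama's lemma. Hence $U_{\mathbb K}$ is presilting. Let $\Theta$ be the integral span of the functions $\theta_{\mathbf i}(N)=\dim e(\mathbf i)N$ on $\mathbf B_{\mathbb K}$-modules. By (T4):

$(*)$ there are finitely many torsion classes $\mathcal T_\theta$ with $\theta\in\Theta$, and each $\theta\in\Theta$ has finitely many stable modules.

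Given a $B'\otimes B''$-module $N$, add $t$ to the action of every $x_r$ in the second factor. This respects the quiver Hecke relations. Inducing to $R(\beta)$ gives a module $G(N)$. By the Mackey filtration, $G(N)$ satisfies the relations displayed above, so it is a $\mathbf B_{\mathbb K}$-module.

The generalised eigenspace of $G(N)$ on which $x_1,x_2,\dots$ have eigenvalues $(0,\dots,0,t,\dots,t)$ is exactly $N$. The usual intertwiners are invertible where $x_r$ and $x_{r+1}$ have different eigenvalues. They therefore identify every other generalised eigenspace of a subquotient with this one. It follows that $G$ is exact and fully faithful, and induces bijections on submodules. Thus $G(N)\in\mathcal T_\theta$ if and only if $N\in\mathcal T_{\theta\circ G}$, and likewise for stability.

(1) Fix a simple $B''$-module $L''$. The shuffle algebra over $\mathbb Q$ is a domain, so $[N]\mapsto\operatorname{ch}G(N\boxtimes L'')$ is injective. Hence every integral function on the Grothendieck group of $B'$ has a positive multiple induced from $\Theta$. By $(*)$, $B'$ has finitely many functorially finite torsion classes, so it is Schurian-finite.

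(2) Fix a sequence $i_1,i_2,\dots$ containing every vertex infinitely often. For a non-zero module $N$, define $v(N)=(a_1,a_2,\dots)$ by $a_1=\varepsilon_{i_1}(N)$, $a_2=\varepsilon_{i_2}(E_{i_1}^{a_1}N)$, and so on. The word $\cdots i_2^{a_2}i_1^{a_1}$ occurs in $N$, and occurs in no module with lexicographically smaller $v$. The function $v$ is additive for shuffle products. It separates simple modules, by §2.1.

Suppose that both blocks have at least two simple modules. Choose mutually extending pairs $L'_1,L'_2$ and $L''_1,L''_2$, with $v(L'_1)>v(L'_2)$ and $v(L''_1)>v(L''_2)$. Put $N_{ab}=G(L'_a\boxtimes L''_b)$, and let $\theta_{ab}$ be the function $\theta_{\mathbf i}$ for the word attached to $N_{ab}$. Then $\theta_{11}$ vanishes on the other three modules, while $\theta_{12}$ and $\theta_{21}$ vanish on $N_{22}$. Take
$$\theta=\epsilon\,\theta_{22}-\theta_{12}-\theta_{21}+c\,\theta_{11},$$
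where $\epsilon>0$ is small and rational, and $c$ is chosen so that the four values of $\theta$ sum to zero. Then $\theta$ is positive on $N_{11},N_{22}$ and negative on $N_{12},N_{21}$. By (3.1) there are infinitely many $\theta$-stable modules. After clearing denominators, this contradicts $(*)$. ∎

### 3.3. Restriction to a subdiagram

The following is a form of the uniqueness of minimal categorifications [CR08, Rou08]. We include the short proof.

Let $J$ be a subdiagram of finite type and let $\gamma\in\sum_{j\in J}\mathbb Z_{\ge0}\alpha_j$. Write $F^\gamma$ and $E^\gamma$ for the sums of all composites of the $F_j$ and of the $E_j$ with total content $\gamma$.

**Proposition 3.3.** *Suppose that $V(\Lambda)$ has a $J$-highest weight vector of weight $\nu$. Let $R=R^{\nu_J}(\gamma)$ be the cyclotomic algebra for $J$.*

1. *There is a fully faithful functor $R\text{-mod}\to B^\Lambda_{\nu-\gamma}\text{-mod}$.*
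2. *Suppose also that no $\nu+\alpha_j$ with $j\in J$ is a weight, and that $B^\Lambda_\nu$ is Morita equivalent to a commutative local algebra $C$. Let $Q$ be its indecomposable projective module. Then $\Gamma=\operatorname{End}(F^\gamma Q)^{\rm op}$ is a $C$-algebra, free over $C$, and $\Gamma/(\operatorname{rad}C)\Gamma\cong R$.*

*Proof.* (1) The crystal supplies a simple $B^\Lambda_\nu$-module $M$ with $E_jM=0$ for all $j\in J$. Put $X=F^\gamma M$, with its right action of $R(\gamma)$. No word of $M$ ends in a letter of $J$, so the Mackey filtration gives a surjection $M\otimes R(\gamma)\to E^\gamma X$.

Since $E_jF_jM\cong M^{\oplus\langle h_j,\nu\rangle}$, the nilpotent endomorphism $x_1$ of $F_jM$ satisfies $x_1^{\langle h_j,\nu\rangle}=0$. So the action of $R(\gamma)$ factors through $R$. The multiplicity of $M$ in $E^\gamma X$ and the dimension of $R$ are given by the same sum of values of the Shapovalov form. Therefore $E^\gamma X\cong M\otimes R$.

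By exactness, $E^\gamma(X\otimes_RN)\cong M\boxtimes N$. Adjunction now shows that $X\otimes_R-$ is fully faithful.

(2) The commutation relations make $E^\gamma F^\gamma$ a direct sum of $\dim R$ copies of the identity functor of $B^\Lambda_\nu$-mod. Hence $\Gamma\cong\operatorname{Hom}(Q,E^\gamma F^\gamma Q)$ is free over $C$, and its reduction is $\operatorname{End}(F^\gamma M)^{\rm op}=R$. The Mackey filtration for $Q$ shows that $\Gamma$ is generated by the commuting images of $C$ and $R(\gamma)$. Thus $C$ is central. ∎

## 4. Blocks that are not tilting-discrete

Call $(\Lambda,\mu)$ *$W$-finite* if every $B^\Lambda_{w\mu}$ is Schurian-finite. By Proposition 3.2, this property passes from $(\Lambda,\mu)$ over $\mathbb F$ to $(\Lambda',\mu')$ over $\mathbb K$. We may therefore assume in this section that the characteristic is zero.

### 4.1. Non-core blocks

Let $e<\infty$. Record an $e$-core by its vector $x\in\mathbb Z^e$ of abacus runner lengths, and put
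$$\xi(x)=\Lambda_0+x-\textstyle\sum_i\binom{x_i}{2}\delta .$$
Here $\alpha_1,\dots,\alpha_{e-1}$ are the differences of consecutive coordinate vectors. The weights of $V(\Lambda)$ are the sums
$$\xi(x^1)+\dots+\xi(x^\ell)-h\delta,\qquad h\ge0,\qquad\textstyle\sum_ix^r_i=s_r.\tag{4.1}$$

The Weyl group and the rotations of the diagram act by simultaneous permutations and translations of the $x^r$. These operations preserve $W$-finiteness. Adding $(1,\dots,1)$ to a single $x^r$ changes its charge by $e$ and does not change the block.

**Lemma 4.1.** *Let $z=x-y$, and suppose that $\max z-\min z\in\{1,2\}$. Then the level two weight $\mu=\xi(x)+\xi(y)-\delta$ is not $W$-finite.*

*Proof.* For $e=3$ there are three orbits, up to diagram automorphisms. They contain the blocks
$$R^{\Lambda_0+\Lambda_1}(\delta+\alpha_1+\alpha_2),\qquad R^{2\Lambda_0}(\delta+\alpha_0),\qquad R^{\Lambda_0+\Lambda_1}(\delta+\alpha_0+\alpha_1),$$
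which are Schurian-infinite by [ALSW25, §§7.2–7.3]. Now let $e\ge4$.

Suppose that $\max z-\min z=1$. After a rotation, the orbit contains $R^{\Lambda_0+\Lambda_s}(\delta)$ with $1\le s\le e-2$. Orient the paths
$$s\to s-1\to\dots\to1,\qquad s\to s+1,\qquad 0=e\to e-1\to\dots\to s+2,$$
and leave the edges $\{0,1\}$ and $\{s+1,s+2\}$ free. Since $e\ge4$, there are fixed edges pointing in both directions around the cycle, so every completion is acyclic. Only $0$ and $s$ can be sources. Lemma 3.1 applies.

Otherwise, normalise so that $z\in\{-1,0,1\}^e$, $z_3=1$ and $z_4=-1$. After permuting coordinates and possibly exchanging $x$ and $y$, we may assume that either $z_1=-1$ or $z_1=z_2=0$. Translate so that
$$x=(1,x_2,1,0,\dots),\qquad y=(1-z_1,y_2,0,1,\dots),\qquad\min\{x_2,y_2\}=1.$$
Leaving the later coordinates unchanged, put
$$x'=(2,x_2,0,0,\dots),\qquad y'=(1-z_1,y_2,1,0,\dots).$$
Then $\nu=\xi(x')+\xi(y')$ equals $\mu+\alpha_1+\alpha_2+\alpha_3$. The vector $u=x'+y'$ satisfies $u_1>u_2>u_3>u_4$, and $|x'_i-y'_i|\le1$ for all $i$.

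Let $\varphi(k)=\min_{a+b=k}\left(\binom a2+\binom b2\right)$, so that $\varphi(k+1)-\varphi(k)=\lfloor k/2\rfloor$. By (4.1), a level two weight with finite part $u$ has $\delta$-coefficient at most $-\sum_i\varphi(u_i)$, and $\nu$ attains this bound. For $j=1,2,3$, adding $\alpha_j$ to $u$ increases $\sum_i\varphi(u_i)$ by
$$\lfloor u_j/2\rfloor-\lfloor(u_{j+1}-1)/2\rfloor\ge1.$$
So $\nu+\alpha_j$ is not a weight. Thus $\nu$ is $J$-highest for $J=\{1,2,3\}$, and $\nu_J$ has full support. By Lemma 3.1 and Proposition 3.3(1), the block of $\mu$ is Schurian-infinite. ∎

**Theorem 4.2.** *If $(\Lambda,\mu)$ is $W$-finite and $\mu+\delta$ is a weight, then $\Lambda=\ell\Lambda_s$ for some $s$, and $\mu\in W\Lambda-\delta$.*

*Proof.* Write $\mu$ as in (4.1) with $h\ge1$ maximal. By Proposition 3.2, the level one block of $\xi(x^1)-h\delta$ is Schurian-finite. Hence $h=1$, by [ALS23].

Let $x,y$ be two of the $x^r$, and let $z=x-y$. Suppose that $z_i-z_j\ge3$. Move a bead from runner $i$ to runner $j$ in $x$, and make the opposite move in $y$. This adds $(z_i-z_j-2)\delta$ to $\xi(x)+\xi(y)$, contradicting the maximality of $h$.

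Thus $\max z-\min z\le2$. The weight $\xi(x)+\xi(y)-\delta$ is $W$-finite by Proposition 3.2, so Lemma 4.1 forces $z$ to be constant. This holds for every pair, and the result follows. ∎

### 4.2. Core blocks

We use the notation of §2.2. Call a pair of rows *rich* if they are incomparable and their symmetric difference has at least three elements.

**Lemma 4.3.** *No matrix in a $W$-finite class has any of the following.*

- **(X1)** *Four rows forming two rich pairs.*
- **(X2)** *A $3\times4$ submatrix with row sums $3,2,1$ and column sums $2,2,1,1$, in any order.*
- **(X3)** *A submatrix with five columns, all of sum $1$, and with row sums $(3,2)$, $(3,1,1)$ or $(2,2,1)$.*

*Proof.* The class of a submatrix is again $W$-finite, where we discard empty and full rows. For deleting rows, this is Proposition 3.2(1). To delete a column, first move it to the last position. The new highest weight is obtained from the old one by removing a horizontal strip. It therefore occurs on restriction from $\mathfrak{gl}_n$ to $\mathfrak{gl}_{n-1}$, and Proposition 3.3(1) applies.

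For a rich pair, let $a\ge b\ge1$ be the sizes of the two set differences. Its block has $\binom{a+b}{b}-\binom{a+b}{b-1}\ge2$ simple modules. So Proposition 3.2(2) excludes (X1).

The dominant block of (X2) is $R^{\Lambda_1+\Lambda_2+\Lambda_3}(\alpha_1+\alpha_2+\alpha_3)$, to which Lemma 3.1 applies.

For (X3) we show that the block contains a square. It is split over $\mathbb Q$, so we may work over $\mathbb C$. By [BK08, BK09a], it is Morita equivalent to the endomorphism algebra of the sum of the projective-injective modules in the principal block of a parabolic category $\mathcal O$ for $\mathfrak{gl}_5$. Their heads are indexed by a Kazhdan–Lusztig cell [Irv85], here of shape $(3,2)$, $(3,1,1)$ or $(2,2,1)$. Each edge of the $W$-graph of the cell gives non-split extensions in both directions, and these remain non-split after idempotent truncation.

Cells of the same shape have isomorphic $W$-graphs [KL79]. For the first two shapes there are the four-cycles
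$$21435,\ 24135,\ 24153,\ 21453\qquad\text{and}\qquad32415,\ 34215,\ 34251,\ 32451.$$
In each, the permutations are Knuth equivalent, and neighbours differ by an adjacent transposition. Reversing the words of the first cycle gives a four-cycle for the third shape. ∎

**Theorem 4.4.** *A connected $W$-finite class has type (o), (a) or (b).*

*Proof.* We may complement all rows whenever convenient. Connectedness implies that no column is constant. It also implies that the incomparability graph on the rows is connected. Otherwise its components would be totally ordered by inclusion, and the union of the rows in the lowest component would be comparable with every row.

If $x\in T\setminus T'$ and $y\in T'\setminus T$, we may *switch* $x$ and $y$ between the rows $T$ and $T'$ without leaving the class. Let $g$ be the difference between the largest and smallest row sizes.

*Step 1: choosing a rich pair.* Suppose that $g\ge1$. Let $R$ be a largest row and $S$ a smallest. Take a shortest path $S=T_0,T_1,\dots,T_p=R$ in the incomparability graph. If $p\ge2$, then $T_0$ and $T_2$ are comparable, so there exist
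$$x\in(T_0\cap T_2)\setminus T_1,\qquad y\in T_1\setminus(T_0\cup T_2).$$
Switching these between $T_0$ and $T_1$ makes $T_0$ incomparable with $T_2$, which shortens the path. We may thus assume that $R$ and $S$ are incomparable. They form a rich pair, and $|S\setminus R|=1$ by (X3).

Suppose that $g=0$. If there is no rich pair, any two distinct rows differ by one exchange. Such a family of $k$-sets has a common $(k-1)$-subset or lies in a $(k+1)$-set. Hence $k=1$ or $k=n-1$, which is type (o). Otherwise choose a rich pair $R,S$. By (X3), $|S\setminus R|=2$.

Put $D=R\triangle S$, $K=R\cap S$ and $U=[n]\setminus(R\cup S)$. Switches allow us to redistribute $D$ between $R$ and $S$ in any way that preserves their sizes. Moreover,
$$\text{every row that meets }U\text{ contains }K.\tag{4.2}$$
Indeed, if a row $T$ contains $z\in U$ and misses $w\in K$, switch $z$ and $w$ between $T$ and $S$. The rows $R$ and $S$ then give (X3).

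*Step 2: the case $g\ge2$.* Here $|D|\ge4$ and $S\cap D=\{y\}$, where we may choose $y\in D$ freely. No row $T$ has $2\le|T\cap D|\le|D|-2$. Otherwise, take two columns of $D$ inside $T$ and two outside, and choose $y$ among them, to obtain (X2).

Suppose that $U\ne\varnothing$. Some row $T$ is incomparable with $R\cup S$. It contains some $z\in U$, and by (4.2) it does not contain $D$. There are three possibilities.

- If $T\cap D=\varnothing$, then $R,S,T$ give (X3) on the columns $y$, $z$ and three further columns of $D$.
- If $|T\cap D|=1$, choose $y\in T$. Then $R,T$ give (X3).
- If $|T\cap D|=|D|-1$, choose $y\notin T$. Then $T,R,S$ give (X2) on the columns $y$, $z$ and two further columns of $D$.

Hence $U=\varnothing$. By complementation, $K=\varnothing$. So $D=[n]$, and every row has size $1$ or $n-1$.

*Step 3: the case $g\le1$.* Suppose that there exist $z\in U$ and $w\in K$. Choose a row $T$ containing $z$ and a row $T'$ missing $w$. By (4.2), both $z$ and $w$ lie in $T\setminus T'$. The sizes of $T$ and $T'$ differ by at most one, so they form a rich pair. This gives (X1).

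After complementing, we may therefore assume that $K=\varnothing$. Then every row has size at most $2$. If $n=3$, the row sizes are $1$ and $n-1$, and we go to Step 4. Let $n\ge4$. If only one row has size $2$, we have type (b) with $b=1$.

Otherwise, we claim that some matrix in the class has two disjoint rows of size $2$. This is clear if $|S|=2$, so let $|S|=1$. If another row of size $2$ is not contained in $D$, redistribute $D$ to make $R$ disjoint from it. If all such rows lie in $D$, then any one of them forms a rich pair with a row meeting $U$, giving (X1). This proves the claim.

Now let $R,S$ be disjoint rows of size $2$, and put $D=R\cup S$. Every other row meets $D$, by (X3). Suppose that two other rows satisfy $T\cap T'\cap D=\varnothing$. Redistribute $D$ so that $T\cap R=T'\cap S=\varnothing$. This gives (X1).

Thus the sets $T\cap D$, for the remaining rows $T$, intersect pairwise. Having size at most $2$, they either have a common element or are the sides of a triangle. In the first case some column misses exactly one row. By (2.2) this says that $\beta_1=1$, so we have type (b). In the second case $n=4$, all rows have size $2$, and some column has sum $1$. Complementing gives type (b) again.

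*Step 4: rows of sizes $1$ and $n-1$.* Let there be $a\ge1$ and $b\ge1$ such rows, respectively, where $n\ge3$. Let $\kappa$ be the largest number of disjoint pairs of rows of the form $\{x\}$, $[n]\setminus\{x\}$. Each such pair is rich, and $R,S$ is one of them. So $\kappa=1$ by (X1).

Put $\eta_x=c_x-b$. This is the number of rows $\{x\}$ minus the number of rows $[n]\setminus\{x\}$, so $\kappa=a-\sum_x\max\{\eta_x,0\}$. With the columns in decreasing order, (2.2) gives $\beta_i=a-\eta_1-\dots-\eta_i$. Since $\sum_x\eta_x=a-b$, we obtain
$$\kappa=\min\{a,\beta_1,\dots,\beta_{n-1},b\}.\tag{4.3}$$
This is type (a). ∎

## 5. Blocks that are tilting-discrete

### 5.1. A change of algebra

The next lemma extends the result of Aihara and Honma on tensor products with local algebras [AH23].

**Lemma 5.1.** *Let $A_0\subseteq A$ be finite-dimensional algebras. Suppose that $A$ has an $A_0$-basis $z_1=1,z_2,\dots,z_N$ whose elements commute with $A_0$, and that $z_j\in\operatorname{rad}A$ for $j>1$. If $A_0$ is silting-discrete, then $A\otimes_{A_0}-$ gives a poset isomorphism $\operatorname{silt}A_0\cong\operatorname{silt}A$.*

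*Proof.* For perfect complexes $X,Y$ we have
$$\operatorname{Hom}_A(A\otimes X,A\otimes Y[i])=\textstyle\bigoplus_j\operatorname{Hom}_{A_0}(X,Y[i])z_j.$$
So the functor preserves silting complexes, and it preserves and reflects their order. It preserves minimal complexes, and between these the terms with $j>1$ are radical morphisms. Hence non-isomorphic indecomposables remain non-isomorphic and indecomposable.

For $T\in\operatorname{silt}A_0$, the image of $[T[1],T]$ is therefore a finite subgraph, of full valency, of the corresponding interval for $A$. By (T1) it is the whole interval. So the image of $\operatorname{silt}A_0$ is closed under irreducible left mutation, as well as under shifts. By (T2), $A$ is silting-discrete and the map is surjective. ∎

### 5.2. Blocks of type (b)

We first allow the columns to be in any order. The argument for freeness below follows the one for preprojective algebras in [AM17]; compare [Aug20].

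**Proposition 5.2.** *In type $\mathsf A_{n-1}$ with $n\ge3$, let $\Lambda=a\Lambda_1+\Lambda_2$, and let $\mu$ be a weight with all $c_x>0$. Then $B=B^\Lambda_\mu$ is tilting-discrete. Every algebra derived equivalent to $B$ is Morita equivalent to some $B^\Lambda_{w\mu}$ and has $n!$ basic support $\tau$-tilting modules. The braid group on $n$ strands acts simply transitively on $\operatorname{tilt}B$ by mutation.*

*Proof.* Put $V=\mathbb Q^n$. The module $V(\Lambda)$ is the kernel of $\bigwedge^2V\otimes S^aV\to\bigwedge^3V\otimes S^{a-1}V$. So the class of a Specht module depends only on its row $\{x<y\}$ of size two. Denoting this class by $S_{xy}$, the relations are
$$S_{xy}+S_{yz}=S_{xz}\qquad(x<y<z).$$
Thus the $S_{xy}$ are the positive roots of a root system of type $\mathsf A_{n-1}$, and the $S_{i,i+1}$ form a $\mathbb Z$-basis of the Grothendieck group. More generally, a weight with $n'$ non-zero coordinates has multiplicity $n'-1$.

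By (2.1), exactly one simple module $L_i$ has $\varepsilon_i=c_{i+1}-1$, and all others have $\varepsilon_i=c_{i+1}$. A Specht module of class $S_{i,i+1}$ has $\varepsilon_i=c_{i+1}-1$, so all its composition factors are $L_i$. Hence $S_{i,i+1}=[L_i]$, and $L_1,\dots,L_{n-1}$ are all the simple modules.

By Theorem 2.1, both irreducible mutations at the projective cover $P_i$ of $L_i$ have endomorphism algebra Morita equivalent to $B^\Lambda_{s_i\mu}$. The lift of $s_i$ exchanges two columns. Its sign is the same on all matrices, except that it is opposite on those with the row $\{i,i+1\}$. Up to an overall sign, it therefore acts on our roots as the reflection $s_i$.

By induction, the classes of the summands of any iterated mutation of $B$ span a Weyl chamber. Labelling the summands by the types of the opposite walls, mutation at $i$ crosses the wall of type $i$. By (T1) there are exactly $n!$ basic two-term tilting complexes. The same holds for every $B^\Lambda_{w\mu}$, so (T2) gives tilting-discreteness and the statement about derived equivalent algebras.

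The squares and hexagons around faces of codimension two show that left mutations satisfy the braid relations. The resulting action is transitive by (T2). Every braid is a quotient of two positive braids. To prove freeness, it therefore suffices to show that any two paths of left mutations from $T'$ to $T$ give the same positive braid.

We use induction on the size of $[T,T']$, and may assume that $T'=B$. If both paths begin at the same vertex, induction applies. Suppose that they begin at $i\ne j$. For $T\le B$ and a projective summand $X$, the complex $T$ lies below the left mutation at $X$ if and only if the degree zero term of its minimal representative has no summand in $\operatorname{add}X$. Hence $T$ lies below the left mutation at $P_i\oplus P_j$, which is the bottom of the square or hexagon for $i,j$. By (T2) and induction, both paths may be routed through this complex and then continued in the same way. They now differ by one braid relation. ∎

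**Corollary 5.3.** *The tilting poset of a block of type (b) is isomorphic to that of a block in Proposition 5.2.*

*Proof.* Only the case $b\ge2$ and $\beta_1=1$ remains. Put $\ell=a+b$ and write highest weights as partitions. Then $\Lambda=(\ell,b)$ and $c_1=\ell-1$.

Suppose that $a=0$. On deleting the first column, there is just one $\mathfrak{gl}_{n-1}$-constituent with first coordinate $\ell-1$, namely $(\ell,1)$. It has multiplicity one and highest weight $\nu=(\ell-1,\ell,1,0,\dots,0)$. Its block is as in Proposition 5.2.

Suppose that $a>0$. Append a column containing a $1$ in each row of size one. This gives a class with highest weight $(\ell,\ell)$, positive column sums, and first column sum $\ell-1$, as in the previous paragraph. On deleting its last column, the only constituent is $(\ell,b)$, with highest weight $\nu=(\ell,b,0,\dots,0,a)$. Its block is the one we started with.

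In both deletions, no $\nu+\alpha_j$ with $j$ in the smaller diagram is a weight. Also $\nu$ is conjugate to $\ell\Lambda_2-c\alpha_2$ for some $c$. The block of this weight is a cyclotomic nil-Hecke algebra, which is a matrix algebra over the cohomology ring of a Grassmannian. A derived equivalence with a local algebra is a shifted Morita equivalence, so Proposition 3.3(2) applies.

The larger and smaller weight spaces have the same dimension, so $F^\gamma Q$ is a progenerator. By (T3), the larger and smaller blocks have isomorphic tilting posets. ∎

### 5.3. Blocks of type (a)

Let $n\ge3$ and $\Lambda=a\Lambda_1+b\Lambda_{n-1}$. Suppose that $\kappa=1$, in the notation of (4.3). We again allow any order of the columns.

Put $\eta_x^\pm=\max\{\pm\eta_x,0\}$. A matrix in the class has $\eta_x^+$ rows $\{x\}$ and $\eta_x^-$ rows $[n]\setminus\{x\}$ for each $x$, together with one extra pair $\{v\}$, $[n]\setminus\{v\}$. Call $v$ the *label* of the matrix. Every label occurs.

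**Lemma 5.4.** *The block has $n-1$ simple modules. They can be numbered so that a Specht module with label $v$ has class $[L_{v-1}]+[L_v]$, where $L_0=L_n=0$. Moreover, $\operatorname{Hom}(P_i,P_{i\pm1})$ is cyclic over each of the two endomorphism rings.*

*Proof.* The module $V(\Lambda)$ is the kernel of the contraction map on $S^aV\otimes S^bV^*$. Hence a weight with $\kappa=0$ has multiplicity one, and a weight with $\kappa=1$ has multiplicity $n-1$. When $\kappa=0$, all Specht modules have the same class. As they span the Grothendieck group, they are simple.

Fix $i$ and put $k=\eta_{i+1}^++\eta_i^-+1$. Then $\varepsilon_i(S^M)=k$ if the label of $M$ is $i$ or $i+1$, and $\varepsilon_i(S^M)=k-1$ otherwise. Making all possible moves from column $i+1$ to column $i$ shows that $\mu+k\alpha_i$ has $\kappa=0$ and that $\mu+(k-1)\alpha_i$ has $\kappa=1$.

By (2.1), exactly one simple module $L_i$ has $\varepsilon_i=k$, and all others have $\varepsilon_i=k-1$. Applying $E_i^{(k)}$ shows that $[S^M:L_i]$ is $1$ for the labels $i,i+1$ and $0$ for all other labels. This proves the first assertion.

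Let $j=i\pm1$. The complex in Theorem 2.1 has a summand $\operatorname{cone}(P_i^{\oplus c}\to P_j)$, where $c$ is the minimal number of generators of $\operatorname{Hom}(P_i,P_j)$ over $\operatorname{End}(P_i)$. Its class $[P_j]-c[P_i]$ has coefficient $-c$ at one of the labels. Up to signs and a permutation of columns, this is the class of an indecomposable projective $B^\Lambda_{s_i\mu}$-module, whose coefficients are $0$ or $1$. Thus $c=1$. Exchanging $i$ and $j$, and using duality, gives the remaining cyclicity statements. ∎

**Proposition 5.5.** *The tilting poset of $B=B^\Lambda_\mu$ is isomorphic to that of the Brauer line algebra with $n-1$ edges.*

*Proof.* We construct an order with two central regular elements. One quotient is Morita equivalent to $B$, and Lemma 5.1 applies to the other.

*Step 1: lengthening the line.* Adjoin columns $0$ and $n+1$ with $\eta_0=\eta_{n+1}=0$, keeping $a$ and $b$ fixed. This gives a block $B^+$ as in Lemma 5.4, with labels $0,\dots,n+1$ and projectives $P_0,\dots,P_n$.

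Let $\nu$ be the weight of the matrix whose small rows are all $\{1\}$ and whose large rows all miss $n$. It is extremal, so its block is a matrix algebra. Proposition 3.3(2), applied to the original diagram, gives $B\cong\operatorname{End}(F^\beta Q)^{\rm op}$. The class of $F^\beta Q$ vanishes at the labels $0$ and $n+1$. Counting simple modules, we see that $B$ is Morita equivalent to the endomorphism algebra of $P_1\oplus\dots\oplus P_{n-1}$.

*Step 2: lifting to an order.* Realise $B^+$ as a block of an Ariki–Koike algebra of sufficiently large quantum characteristic. Deform the parameters over $\mathbb F[[t]]$ so that the generic fibre is split semisimple. This lifts the basic algebra of $B^+$ to a symmetric order $\mathbf A^+$ [MM98], with primitive idempotents $f_0,\dots,f_n$.

Let $\omega_v$ be the central idempotent of the generic fibre belonging to the Specht modules with label $v$. The decomposition numbers are $0$ or $1$, so $C_i=f_i\mathbf A^+f_i$ is a commutative local order, supported on the labels $i$ and $i+1$. We regard its elements as tuples of scalars indexed by Specht modules. Also $f_i\mathbf A^+f_j=0$ when $|i-j|>1$.

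Fix $1\le v\le n$. By Lemma 5.4 and Nakayama's lemma, $f_{v-1}\mathbf A^+f_v$ and $f_v\mathbf A^+f_{v-1}$ are cyclic on both sides. Comparing their rings of multipliers gives $C_{v-1}\omega_v=C_v\omega_v$. Call this ring $D_v$, and write
$$f_{v-1}\mathbf A^+f_v=D_va_v,\qquad f_v\mathbf A^+f_{v-1}=D_vb_v.$$
The products $a_vb_v$ and $b_va_v$ give the same non-zero-divisor $\pi_v\in\operatorname{rad}D_v$.

These two lattices are dual under the symmetrising form, so the dual lattice of $D_v$ is $\pi_vD_v$. Since $C_i$ is self-dual, its ideal of elements supported on the label $v\in\{i,i+1\}$ is exactly $\pi_vD_v$. For $1\le i\le n-1$, it follows that $C_i$ is the fibre product of $D_i$ and $D_{i+1}$ along an isomorphism
$$D_i/\pi_iD_i\cong D_{i+1}/\pi_{i+1}D_{i+1}.$$
Use these isomorphisms to identify all the quotients with a single finite-dimensional local algebra $\bar D$.

*Step 3: a second parameter.* Let $\mathbf A$ be the truncation of $\mathbf A^+$ by $f_1+\dots+f_{n-1}$. Then $\mathbf A/t\mathbf A$ is Morita equivalent to $B$. Any tuple in $\prod_vD_v$ whose entries have the same image in $\bar D$ defines a central element of $\mathbf A$.

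In particular, $\pi=(\pi_v)_v$ is central and regular, and lies in the radical. So $\mathbf A$ is free of finite rank over both $\mathbb F[[t]]$ and $\mathbb F[[\pi]]$. By (T3),
$$\operatorname{tilt}B\cong\operatorname{silt}\mathbf A\cong\operatorname{silt}(\mathbf A/\pi\mathbf A).$$

Choose a basis of $\bar D$ consisting of $1$ and radical elements, and lift it to central elements $z_1=1,z_2,\dots,z_N$ of $\mathbf A$. Then $D_v=\bigoplus_j\mathbb F[[\pi_v]]z_j$ for every $v$. Define a subalgebra $\mathbf A_0\subseteq\mathbf A$ by
$$f_i\mathbf A_0f_i=\mathbb F[[\pi_i,\pi_{i+1}]]/(\pi_i\pi_{i+1}),$$
$$f_{v-1}\mathbf A_0f_v=\mathbb F[[\pi_v]]a_v,\qquad f_v\mathbf A_0f_{v-1}=\mathbb F[[\pi_v]]b_v.$$
Step 2 gives $\mathbf A=\bigoplus_j\mathbf A_0z_j$.

In $\mathbf A_0/\pi\mathbf A_0$, the diagonal rings are $\mathbb F[y]/(y^2)$ and the neighbouring off-diagonal spaces are one-dimensional. The two cycles at an interior vertex are negatives of each other. This is the Brauer line algebra with $n-1$ edges. It is silting-discrete by (T2), so Lemma 5.1 applies to $\mathbf A_0/\pi\mathbf A_0\subseteq\mathbf A/\pi\mathbf A$. ∎

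### 5.4. Proofs of the main results

*Proof of Theorems 1.1 and 1.2.* The implication (1)$\Rightarrow$(2) follows from Theorem 2.1.

If the support of $\beta$ is not the whole diagram, then $B$ is Morita equivalent to the tensor product of the algebras $R^{\Lambda_J}(\beta_J)$ over its components $J$. This is because crossings between letters from different components are invertible.

Assume (2). If $B$ is not a core block, Theorem 4.2 gives (I). Otherwise, each component is $W$-finite by Proposition 3.3(1), so it has type (o), (a) or (b) by Theorem 4.4. A component of type (a) or (b) has at least two simple modules, so two such components would give a square. This proves (3).

Assume (I). Every non-zero $e(\mathbf i)$ begins with $s$, so $\psi_1=0$ and $x_1$ is central. A multipartition of content $\delta$ has exactly one non-empty component, which gives $\dim B=\ell\dim R^{\Lambda_s}(\delta)$. Since $B/x_1B=R^{\Lambda_s}(\delta)$, the algebra $B$ is free over $\mathbb F[x_1]/(x_1^\ell)$. The quotient $B/x_1B$ is a type A block of defect one, so it is Morita equivalent to the Brauer line algebra with $e-1$ edges. By (T3), the two tilting posets are isomorphic.

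Assume (II). A component of type (o) has one simple module, since the weight spaces of a symmetric power are one-dimensional. By Lemma 5.1, tensoring a silting-discrete algebra with a local algebra does not change its silting poset. Corollary 5.3 and Proposition 5.5 treat the remaining component, if there is one.

This proves (3)$\Rightarrow$(1) and identifies the posets. All the isomorphisms commute with the shift, so they preserve the intervals $[T[1],T]$. In the braid group case, these have $(d+1)!$ elements by Proposition 5.2. An algebra derived equivalent to a Brauer line algebra is a Brauer tree algebra, and in that case the number is $\binom{2d}{d}$ by [AMN20]. ∎

*Proof of Corollary 1.3.* A connected class has at least two rows and no zero column. Suppose that the parameters are distinct. Then types (o) and (b) cannot occur, type (a) forces $a=b=1$, and (I) forces $\ell=1$. Together with $\beta=0$, the remaining cases are exactly the dominant blocks of defect at most one.

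For $\Lambda=2\Lambda_0$, the list consists of
$$\beta=0,\qquad\alpha_0,\qquad\delta,\qquad\alpha_{-1}+2\alpha_0+\alpha_1\quad(\text{the last only for }e\ge4).$$
These are exactly the dominant blocks of defect at most two; see [ALSW25, §§6–7]. ∎

Finally, allow arbitrary non-zero parameters $Q_1,\dots,Q_\ell$. By [DM02], a block is Morita equivalent to a tensor product of blocks of the kind considered above, one for each $q$-orbit of parameters.

**Corollary 5.6.** *Let $e\ge3$. Such a block is tilting-discrete if and only if every tensor factor is tilting-discrete and at most one factor has more than one simple module.*

*Proof.* Sufficiency follows from Lemma 5.1. Two factors with more than one simple module give a square. If a factor is not tilting-discrete, replace it by a derived equivalent Schurian-infinite algebra. The new tensor product is derived equivalent to the old one, and is Schurian-infinite. ∎
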